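\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\lH{\mathcal{H}}
\def\lX{\mathcal{X}}
\def\lY{\mathcal{Y}}
\def\lV{\mathcal{V}}
\def\lP{\mathcal{P}}
\def\fM{\mathfrak{M}}
\def\fm{\mathfrak{m}}
\def\eps{\varepsilon}
\def\dom{\operatorname{dom}}
\def\scp#1#2{\langle\, #1 \mid #2 \,\rangle}
\def\wto{\rightharpoonup}
\def\acto{\rightsquigarrow}

\begin{document}

\title{Homogenisation of Friedrichs systems with nonlinear memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

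\begin{abstract}
We prove a compactness theorem of Murat--Tartar type for nonlinear constitutive laws with memory, without any periodicity, stationarity or averaging assumption. Generalised standard materials with internal variables in a Hilbert space form a compact class under $H$-convergence if and only if the underlying first-order operator has constant rank. This identifies a closed class of effective equations for Tartar's problem on nonlinear memory effects, and homogenises plasticity with hardening for arbitrary microstructures in every dimension. The internal variables of the limit are built from the defect in a semi-continuity inequality.
\end{abstract}

\maketitle

\textbf{MSC2020}: 35B27, 35F61, 47H05, 74C05, 74Q15

\textbf{Keywords}: $H$-convergence, Friedrichs systems, Memory effects, Internal variables, Plasticity

\section{Introduction}

The general theory of homogenisation rests on compactness. By the theorems of Spagnolo \cite{Sp} and of Murat and Tartar \cite{MT}, every bounded and uniformly coercive sequence of conductivities, periodic or not, has a subsequence that behaves in the limit like a single conductivity. The same holds for monotone laws \cite{CDD,FMT}. For evolution problems the class one starts with is usually not closed, since weak limits remember their past. Tartar \cite{T89,T90}, \cite[Chapters 23 and 24]{T09} asked which larger class is. For the nonlinear model
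\begin{equation}\label{eq:tartar}
\partial_t u_n+a_nu_n^2=f
\end{equation}
he obtained the effective equation only as a formal expansion. In \eqref{eq:tartar} the space variable is a parameter, so the limit can at least be written as an average against a Young measure. Once a differential operator couples neighbouring points, this is no longer possible. The present note is concerned with the general problem: \emph{find a class of nonlinear laws with memory, local in space, that contains the usual ones and is closed under homogenisation of arbitrary microstructures.}

Let us review what is known. In the linear case there are compactness theorems for Friedrichs systems \cite{BV,BEW} and for evolutionary equations \cite{BEW2}; see \cite{BW} for a recent operator-theoretic account. The nonlinear case has been studied mainly in plasticity. Suquet \cite{Su} observed that a periodic composite of generalised standard materials \cite{HN} is again such a material, with infinitely many internal variables. Convergence has been proved for periodic media \cite{Vi,MiT,Ne}, for stationary random media \cite{HS2}, and in one space dimension, where the limit is explicit \cite{FK,Sch}. Heida and Schweizer \cite{HS1} treat non-periodic media in several dimensions, but assume an averaging property of the coefficients. To our knowledge, no compactness theorem with a local limit law is available for arbitrary sequences in dimension $d\ge2$.

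We show that Suquet's picture holds with no assumption on the microstructure. We consider laws which relate a flux $j$ to a field $u$ through a state $z(x,t)\in\ell^2$,
\[
u=S(x)z\,,\qquad \dot z+\partial\Psi(x,z)\ni S(x)^*j\,,
\]
with $\Psi$ convex. Our main result, Theorem \ref{thm:main}, says that this class is compact under $H$-convergence precisely when the differential operator has constant rank. The operators of elasticity, acoustics and electromagnetism all do. The limit law does not depend on loads or boundary conditions, the stored energies converge, and rate independence is preserved. No smaller closed class contains the laws with finitely many internal variables (Proposition \ref{prop:dense}). The laws are required to have hardening or linear growth, so perfect plasticity is not covered.

In Section \ref{sec:nonlocal} we use an idea of Burazin, Erceg and Waurick \cite{BEW}. They noticed that the boundary form of a Friedrichs operator need not converge along solutions: it is weakly lower semi-continuous, and the resulting inequality suffices for compactness. For the time derivative that form is the stored energy, whose failure to converge is the memory effect. For the main theorem we apply weak lower semi-continuity of the norm to all linear combinations of a countable family of states and keep the defect. At almost every point the defect is a positive semi-definite matrix, hence a Gram matrix, and the vectors representing it are the internal variables of the limit. Matrix-valued defect measures are familiar from the theory of $H$-measures \cite[Chapter 28]{T09}. Extending a partially identified monotone law is in the spirit of \cite{CDD,FMT}.

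Section \ref{sec:setting} introduces the materials and states the main theorem. The inequality for the stored energy and its defect are the subject of Section \ref{sec:ineq}, and the main theorem is proved in Section \ref{sec:proof}. In Section \ref{sec:nonlocal} we show that without the rank condition there still is an effective equation, now nonlocal in space. Section \ref{sec:examples} contains examples.

\section{H-convergence and materials with memory}\label{sec:setting}

\subsection{Materials with internal variables}

All spaces are real. We fix an open set $\Omega\subseteq\R^d$, an integer $r\geq1$ and constants $0<\alpha<\beta$, $\gamma\ge0$. We put $\lH:=L^2(\Omega;\R^r)$ and $\lX:=L^2(\Omega;\ell^2)$. The mean of a function $g$ over a time interval $I$ is denoted by $g_I$.

\begin{definition}
The class $\fM$ of \emph{materials} consists of the triples $\fm=(S,E,\Psi)$ of measurable maps $S,E:\Omega\to\mathcal L(\ell^2,\R^r)$ and $\Psi:\Omega\times\ell^2\to[0,\infty]$ such that, for a.e.\ $x$, the function $\Psi(x,\cdot)$ is convex and lower semi-continuous, and
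\begin{itemize}
\item[(M1)] $SS^*\le\beta I$, \ $EE^*\le\alpha^{-1}I$, \ $ES^*=I$;
\item[(M2)] $\Psi(x,E^*\xi)\le\frac\gamma2|\xi|^2$ for all $\xi\in\R^r$.
\end{itemize}
The \emph{law} of $\fm$ is
\begin{equation}\label{eq:law}
u=Sz\,,\qquad \dot z+\partial\Psi(x,z)\ni S^*j\,,\qquad z(0)=0\,.
\end{equation}
\end{definition}

Here $\frac12|z|^2$ is the stored energy and $\Psi$ is the dual dissipation potential. Finite-dimensional state spaces are included, since unused coordinates can be kept at zero. If $\rho\in\partial\Psi(x,\zeta)$, testing with $E^*\xi$ gives $E\rho\cdot\xi-\frac\gamma2|\xi|^2\le\rho\cdot\zeta-\Psi(x,\zeta)$ for all $\xi$. Hence
\begin{equation}\label{eq:growth}
\Psi(x,\zeta)\le\rho\cdot\zeta\qquad\hbox{and}\qquad|E\rho|^2\le2\gamma\,\rho\cdot\zeta\,.
\end{equation}

\begin{example}\label{ex:laws}
Let $\psi(x,\cdot)\ge0$ be convex and lower semi-continuous, with $\psi(x,0)=0$. The coefficients $a$, $\mathbb C$, $\mathbb H$ below are symmetric positive definite matrices depending on $x$.

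a) \emph{Nonlinear conduction}: $\partial_t(au)+\partial\psi(x,u)\ni j$, where $\beta^{-1}\le a\le\alpha^{-1}$ and $\psi(x,\xi)\le\frac\gamma2|\xi|^2$. Take $z=a^{1/2}u$, $S=a^{-1/2}$, $E=a^{1/2}$ and $\Psi(x,z)=\psi(x,Sz)$.

b) \emph{Plasticity and viscoplasticity with kinematic hardening}:
\[
\sigma=\mathbb C(e-p)\,,\qquad\dot p\in\partial\psi(x,\sigma-\mathbb Hp)\,,
\]
where $\mathbb C\le\beta$ and $\mathbb C^{-1}+\mathbb H^{-1}\le\alpha^{-1}$. Take $u=\sigma$, $j=\dot e$ and $z=(\mathbb C^{-1/2}\sigma,\mathbb H^{1/2}p)$, with $Sz=\sigma$, $Ez=e$ and $\Psi(x,z)=\psi(x,\sigma-\mathbb Hp)$. Then (M2) holds with $\gamma=0$, whatever the growth of $\psi$. The law is rate independent when $\psi$ is the indicator function of a yield set.
\end{example}

We collect the basic properties of these laws in one statement. A linear operator $M$ in $\lH$ is \emph{$m$-accretive} if $\scp{Mu}{u}\ge0$ on $\dom M$ and $I+M$ is onto.

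\begin{theorem}\label{thm:basic}
Let $\fm\in\fM$ and $T>0$.
\begin{enumerate}
\item[i)] For $j\in L^2(0,T;\lH)$ problem \eqref{eq:law} has a unique solution $z\in H^1(0,T;\lX)$, and $\|\dot z\|_{L^2}\le\sqrt\beta\,\|j\|_{L^2}$. We call $\lP j:=Sz$ the \emph{response} to $j$.
\item[ii)] Any two solutions satisfy, for a.e.\ $x$ and all $t$,
\begin{equation}\label{eq:mono}
\tfrac12|z-\tilde z|^2(x,t)\le\int_0^t(u-\tilde u)\cdot(j-\tilde j)(x,s)\,ds\,.
\end{equation}
In particular, $j\mapsto z$ is causal, local in $x$, and Lipschitz continuous from $L^2(0,T;\lH)$ to $C([0,T];\lX)$.
\item[iii)] Let $M$ be $m$-accretive and $f\in W^{1,1}(0,T;\lH)$. There is a unique $u\in L^2(0,T;\dom M)$ with $u=\lP j$ for $j=f-Mu$. For a.e.\ $t$ we have
\[
\|\dot z(t)\|+\|j(t)\|+\int_\Omega\Psi(x,z(x,t))\,dx\le C\,,
\]
where $C$ depends only on $\alpha,\beta,\gamma,T$ and $\|f\|_{W^{1,1}}$. Moreover, $\sup_t\|z-\tilde z\|\le2\sqrt\beta\,\|f-\tilde f\|_{L^1(0,T;\lH)}$ for any two loads.
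\end{enumerate}
\end{theorem}

\begin{proof}
The functional $\Phi(z):=\int_\Omega\Psi(x,z)\,dx$ is convex and lower semi-continuous on $\lX$, it attains its minimum $0$ at $0$, and $\partial\Phi$ acts pointwise \cite[Chapter VII]{CV}. So i) is the regularity theorem for gradient flows \cite[Th\'eor\`eme 3.6]{Br}. Part ii) follows from the monotonicity of $\partial\Psi(x,\cdot)$. Integrating \eqref{eq:mono} over $\Omega$ gives the uniqueness and the last estimate in iii).

For existence, note that (M1) implies $SS^*\ge\alpha I$. Given $h\in\lX$, we can therefore solve $(SS^*)^{-1}u+Mu=(SS^*)^{-1}Sh$. Then $z:=h-S^*Mu$ satisfies $Sz=u$, which shows that $A:=S^*MS$ is $m$-accretive in $\lX$.

Next, solve $z_\lambda+Az_\lambda+\rho_\lambda=h$, where $\rho_\lambda\in\partial\Phi(z_\lambda-\lambda\rho_\lambda)$ is the Yosida approximation of $\partial\Phi$ at $z_\lambda$. Multiplication by $z_\lambda$ bounds $z_\lambda$ and $\scp{\rho_\lambda}{z_\lambda}$, so \eqref{eq:growth} bounds $E\rho_\lambda$. Hence $MSz_\lambda=E(h-z_\lambda-\rho_\lambda)$ is bounded, and so is $\rho_\lambda$. By \cite[Th\'eor\`eme 2.4]{Br}, this bound implies that $h$ lies in the range of $I+A+\partial\Phi$. Thus $A+\partial\Phi$ is maximal monotone.

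By \cite[Proposition 3.3]{Br}, the problem $\dot z+Az+\partial\Phi(z)\ni S^*f$, $z(0)=0$, has a Lipschitz solution with $\|\dot z\|\le\sqrt\beta(\|f(0)\|+\|\dot f\|_{L^1})$. For $\rho:=S^*j-\dot z\in\partial\Phi(z)$ we have $\scp{\rho}{z}\le\scp{S^*f-\dot z}{z}$. The remaining bounds follow from \eqref{eq:growth} and $j=E(\dot z+\rho)$.
\end{proof}

\subsection{H-convergence}

Let $B=\sum_{k=1}^dB_k\partial_k$ with constant matrices $B_k\in\R^{r\times m}$, and let $B^*=-\sum_kB_k^\top\partial_k$. We say that $B$ has \emph{constant rank} if the rank of $B(\xi):=\sum_k\xi_kB_k$ is the same for all $\xi\ne0$. As in \cite{MT}, the following definition does not mention boundary conditions.

\begin{definition}[{\bf H-convergence}]\label{def:H}
Let $(\fm_n)_n$ be a sequence in $\fM$ with responses $\lP_n$. Let $Q=\omega\times(0,T)$ with $\omega\subseteq\Omega$ open and $T>0$. A sequence $(j_n)_n$, possibly indexed by a subsequence, is \emph{admissible} on $Q$ if
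\begin{itemize}
\item[(A1)] $j_n=f_n+Bv_n$, where $(f_n)_n$ converges strongly in $L^2(Q)$, while $(v_n)_n$ and $(Bv_n)_n$ are bounded in $L^2(Q)$;
\item[(A2)] $(B^*\lP_nj_n)_n$ is bounded in $L^2(Q)$.
\end{itemize}
We say that $(\fm_n)_n$ \emph{H-converges} to $\fm\in\fM$ if, for every such $Q$ and every admissible sequence,
\[
j_n\wto j\ \hbox{ in }L^2(Q)\qquad\Longrightarrow\qquad\lP_nj_n\wto\lP j\ \hbox{ in }L^2(Q)\,.
\]
\end{definition}

In the limits we construct, all the heterogeneity is carried by $\Psi$. Put $\kappa:=(\alpha^{-1}-\beta^{-1})^{1/2}$, write $\zeta=(\zeta_0,\zeta_1,\zeta')\in\R^r\times\R^r\times\ell^2=\ell^2$, and define
\[
S_\circ\zeta:=\sqrt\beta\,\zeta_0\,,\qquad E_\circ\zeta:=\zeta_0/\sqrt\beta+\kappa\zeta_1\,.
\]
This pair satisfies (M1).

\begin{theorem}[\textbf{Compactness of H-convergence}]\label{thm:main}
Every sequence in $\fM$ has a subsequence H-converging to an element of $\fM$ if and only if $B$ has constant rank.

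In that case the response of an H-limit is unique. The subsequence and its limit $\fm=(S_\circ,E_\circ,\Psi)$ can be chosen with the following properties.
\begin{enumerate}
\item[a)] For every admissible sequence $j_n\wto j$ and every $t$, the corresponding states satisfy $|z_n(t)|^2\to|z(t)|^2$ in the sense of distributions on $\omega$.
\item[b)] If all $\Psi_n(x,\cdot)$ are indicator functions of convex sets, then so is $\Psi(x,\cdot)$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:proof}. We first record what the theorem means for Friedrichs systems. Let $L=\sum_kA_k\partial_k$ with constant symmetric $r\times r$ matrices. Let $\lV$ be a subspace of the graph space $\{u\in\lH:Lu\in\lH\}$ on which $L$ is $m$-accretive. The boundary conditions of Friedrichs theory are of this kind; see \cite[Theorem 2.2]{BEW}.

\begin{corollary}\label{cor:friedrichs}
Let $L$ have constant rank. Every sequence in $\fM$ has a subsequence and a limit $(S_\circ,E_\circ,\Psi)\in\fM$ with the following property. For every $\lV$ as above, every $T>0$ and every $f\in W^{1,1}(0,T;\lH)$, the solutions of
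\[
\dot z_n+\partial\Psi_n(x,z_n)\ni S_n^*(f-Lu_n)\,,\qquad u_n=S_nz_n\in\lV\,,\qquad z_n(0)=0\,,
\]
satisfy $u_n\wto u$ in $L^2(0,T;\lV)$, where $u$ solves the same problem for $(S_\circ,E_\circ,\Psi)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $B=L$. By Theorem \ref{thm:basic}(iii), $(u_n)_n$ is bounded in $L^2(0,T;\lV)$, so $j_n=f-Lu_n$ is admissible. Every weak cluster point $u$ thus satisfies $u=\lP(f-Lu)$, and this problem has only one solution.
\end{proof}

\section{An inequality for the stored energy}\label{sec:ineq}

For functions $g_n\in L^1_{\rm loc}(\Omega)$ we write $g_n\acto g$ if the measures $g_n\,dx$ converge vaguely to a Radon measure whose absolutely continuous part is $g\,dx$. This convergence is linear and preserves inequalities, and $\|g\|_{L^1}\le\liminf\|g_n\|_{L^1}$. Every bounded sequence in $L^1(\Omega)$ has a subsequence converging in this sense.

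\begin{theorem}\label{thm:defect}
Let $(S_n,E_n)$ satisfy {\rm(M1)}. For each $i$ in a countable set, let $(z^i_n)_n$ be bounded in $W^{1,\infty}(0,T_i;\lX)$. Then there are a subsequence and functions $z^i\in W^{1,\infty}(0,T_i;\lX)$ with the following property. Let $(a_n,a)$ and $(b_n,b)$ each be of the form $(z^i_n(t),z^i(t))$ or $((z^i_n)_I,(z^i)_I)$, not necessarily with the same $i$. Then
\begin{equation}\label{eq:defect}
S_na_n\wto S_\circ a\,,\qquad E_na_n\wto E_\circ a\quad\hbox{in }\lH\,,\qquad a_n\cdot b_n\acto a\cdot b\,.
\end{equation}
\end{theorem}

\begin{proof}
\noindent\textbf{Step I.} Define $N(u,y):=\bigl(u/\sqrt\beta,\,(y-u/\beta)/\kappa\bigr)$ on $\R^r\times\R^r$, and let $K_n\zeta:=N(S_n\zeta,E_n\zeta)$. By (M1),
\[
K_nK_n^*=N\begin{pmatrix}S_nS_n^*&I\\I&E_nE_n^*\end{pmatrix}N^*\le N\begin{pmatrix}\beta I&I\\I&\alpha^{-1}I\end{pmatrix}N^*=I\,.
\]
Thus $|K_n\zeta|\le|\zeta|$. Note also that $S_\circ$ and $E_\circ$ map $(N(u,y),\zeta')$ to $u$ and $y$, respectively, for every $\zeta'$.
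\smallskip

\noindent\textbf{Step II.} Enumerate the sequences $(z^i_n(t))_n$ with rational $t$ as $(a^\nu_n)_n$, $\nu\in\N$. Along a diagonal subsequence,
\[
K_na^\nu_n\wto w^\nu\ \hbox{ in }L^2(\Omega;\R^{2r})\,,\qquad a^\nu_n\cdot a^\mu_n\acto\Gamma_{\nu\mu}\,.
\]
Let $(c_\nu)$ be a finitely supported rational sequence and let $0\le\phi\in C_c(\Omega)$. Step I and weak lower semi-continuity give
\[
\int\phi\,\Bigl|\sum_\nu c_\nu w^\nu\Bigr|^2dx\le\lim_{n\to\infty}\int\phi\,\Bigl|\sum_\nu c_\nu a^\nu_n\Bigr|^2dx\,.
\]
Pass to absolutely continuous parts. As there are only countably many $(c_\nu)$, the defect matrix
\[
D_{\nu\mu}(x):=\Gamma_{\nu\mu}(x)-w^\nu(x)\cdot w^\mu(x)
\]
is positive semi-definite for a.e.\ $x$. The Cholesky recursion, with a zero column whenever the pivot vanishes, produces measurable maps $p^\nu:\Omega\to\ell^2$ with $p^\nu\cdot p^\mu=D_{\nu\mu}$. The functions $a^\nu:=(w^\nu,p^\nu)$ belong to $\lX$ and satisfy \eqref{eq:defect}.
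\smallskip

\noindent\textbf{Step III.} This defines $z^i(t)$ for rational $t$, and
\[
\|z^i(t)-z^i(s)\|\le\liminf_{n\to\infty}\|z^i_n(t)-z^i_n(s)\|\,.
\]
So $z^i$ extends to a Lipschitz curve. Arbitrary values and means are approximated in $\lX$, uniformly in $n$, by convex combinations of values at rational times. The corresponding products are then approximated uniformly in $L^1(\Omega)$, and \eqref{eq:defect} carries over.
\end{proof}

The rank condition enters only through the following version of Murat's compensated compactness theorem \cite{Mu}.

\begin{lemma}\label{lem:divcurl}
Let $B$ have constant rank. Assume that $a_n\wto a$ in $H^1(0,T;L^2(\omega;\R^r))$ with $(B^*a_n)_n$ bounded in $L^2(Q)$, and that $j_n\wto j$ in $L^2(Q)$ satisfies {\rm(A1)}. Then for every interval $I\subseteq(0,T)$ and every $\phi\in C_c(\omega)$,
\[
\int_\omega\phi\int_Ia_n\cdot j_n\,dt\,dx\longrightarrow\int_\omega\phi\int_Ia\cdot j\,dt\,dx\,.
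\]
\end{lemma}

\begin{proof}
We may assume that $\phi$ is smooth, that $f_n=0$ and that $(v_n)_n$ converges weakly. Replacing $a_n$ by its means on a partition of $I$ of mesh $\delta$ causes an error $O(\delta)$, uniformly in $n$. So it suffices to treat $a_n$ and $v_n$ independent of time. By bilinearity we may also assume that both tend weakly to $0$.

Choose $\chi\in C^\infty_c(\omega)$ equal to $1$ near the support of $\phi$. The integral to be studied is then $\int\phi a_n\cdot B(\chi v_n)\,dx$. Let $\Pi(\xi)$ be the orthogonal projection onto the range of $B(\xi)$. By Plancherel's theorem it suffices to show that $\Pi\,\widehat{\phi a_n}\to0$ in $L^2(\R^d)$. The rank condition gives $|\xi|\,|\Pi(\xi)w|\le C|B(\xi)^\top w|$, so the norm over $\{|\xi|>R\}$ is $O(1/R)$, uniformly in $n$. On $\{|\xi|\le R\}$ the functions $\widehat{\phi a_n}$ are uniformly bounded and tend to $0$ pointwise.
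\end{proof}

\section{Proof of the main theorem --- Theorem \ref{thm:main}}\label{sec:proof}

In Steps I--V we assume that $B$ has constant rank. Since the laws are local, we may extend all $\fm_n$ by $(S_\circ,E_\circ,0)$ and work on $\R^d$. In case b) condition (M2) holds with $\gamma=0$, and we use this value.
\smallskip

\noindent\textbf{Step I. Test solutions.} The Fourier multiplier $BB^*$ is non-negative and self-adjoint in $\lH$. For each $T\in\N$ choose a countable set $\mathcal D_T\subseteq W^{1,1}(0,T;\lH)$ that is dense in $L^2(0,T;\lH)$. For $i=(T,h,\eps)$ with $h\in\mathcal D_T$ and $1/\eps\in\N$, Theorem \ref{thm:basic}(iii) provides a solution of
\[
u^i_n=\lP_nj^i_n\,,\qquad j^i_n=h-\eps BB^*u^i_n\,,
\]
with state $z^i_n$. Its bounds are uniform in $n$ and $\eps$. Since $\eps\|B^*u^i_n\|^2=\scp{u^i_n}{h-j^i_n}$, the sequence $(j^i_n)_n$ is admissible for each $i$, with $v_n=-\eps B^*u^i_n$.

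Pass to a subsequence along which Theorem \ref{thm:defect} holds and
\[
j^i_n\wto j^i\ \hbox{ in }L^2(0,T;\lH)\,,\qquad\bigl(\Psi_n(\cdot,z^i_n)\bigr)_I\acto c^{i,I}\ge0\,,
\]
for all $i$ and all intervals $I\subseteq[0,T]$ with rational endpoints. With $u^i:=S_\circ z^i$ we have $u^i_n\wto u^i$ in $H^1(0,T;\lH)$, as well as $j^i=h-\eps BB^*u^i$ and $z^i(0)=0$.
\smallskip

\noindent\textbf{Step II. The limit potential.} Let $\Lambda(x)\subseteq\ell^2\times[0,\infty)$ be the countable set of all pairs
\[
\bigl((z^k)_J(x),\,c^{k,J}(x)\bigr)\qquad\hbox{and}\qquad\bigl(E_\circ^*\xi,\,\tfrac\gamma2|\xi|^2\bigr)\,,
\]
where $k$ is a test index, $J$ is a rational interval and $\xi\in\mathbb Q^r$. Let $\Psi(x,\cdot)$ be the largest convex lower semi-continuous function with $\Psi(x,\zeta)\le c$ for all $(\zeta,c)\in\Lambda(x)$. Explicitly,
\[
\Psi(x,\zeta)=\sup_{l\in\N}\ \inf\bigl\{\tilde c+l|\zeta-\tilde\zeta|\bigr\}\,,
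\]
the infimum being taken over the rational convex combinations $(\tilde\zeta,\tilde c)$ of points of $\Lambda(x)$. So $\Psi$ is measurable and non-negative, and it satisfies (M2). Hence $\fm:=(S_\circ,E_\circ,\Psi)\in\fM$. The convex conjugate of $\Psi$ is
\[
\Psi^*(x,\rho)=\sup\{\rho\cdot\zeta-c:(\zeta,c)\in\Lambda(x)\}\,.
\]
In case b) all the numbers $c$ vanish, so $\Psi(x,\cdot)$ is an indicator function.
\smallskip

\noindent\textbf{Step III. The limits of the test solutions obey the law of $\fm$.} Fix $i$, which we omit from the notation, and a rational interval $I=(s,t)$. Let $\zeta_n$ and $c_n$ be functions of $x$ with $\Psi_n(x,\zeta_n)\le c_n$. Integrating the subgradient inequality for $S_n^*j_n-\dot z_n\in\partial\Psi_n(x,z_n)$ over $I$, we get
\begin{equation}\label{eq:evi}
\begin{aligned}
\int_Ij_n\cdot(S_n\zeta_n-u_n)+\tfrac12|z_n(t)-\zeta_n|^2&-\tfrac12|z_n(s)-\zeta_n|^2\\
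&\le|I|\bigl(c_n-(\Psi_n(\cdot,z_n))_I\bigr)\,.
\end{aligned}
\end{equation}
We make two choices.

The first is $\zeta_n=(z^k_n)_J$ with $c_n=(\Psi_n(\cdot,z^k_n))_J$, which Jensen's inequality permits. Here $S_n\zeta_n=(u^k_n)_J$, so Lemma \ref{lem:divcurl} applies to the integral in \eqref{eq:evi}. Theorem \ref{thm:defect} applies to the two squares.

The second is $\zeta_n=E_n^*\xi$ with $c_n=\frac\gamma2|\xi|^2$. Here $S_n\zeta_n=\xi$, and the difference of the squares equals
\[
\tfrac12|z_n(t)|^2-\tfrac12|z_n(s)|^2-\xi\cdot E_n(z_n(t)-z_n(s))\,.
\]
So the same two results apply.

In both cases we pass to the limit in \eqref{eq:evi} in the sense of $\acto$. With $\rho:=S_\circ^*j-\dot z$ we obtain, for a.e.\ $x$,
\[
\int_I\rho\cdot(\zeta-z)\le|I|\,(c-c^{i,I})\qquad\hbox{for all }(\zeta,c)\in\Lambda(x)\,.
\]
Take the supremum over $\Lambda(x)$ and use $\Psi(x,z_I)\le c^{i,I}$. Then, for a.e.\ $x$ and all rational $I$,
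\[
\Psi^*(x,\rho_I)+\Psi(x,z_I)\le(\rho\cdot z)_I\,.
\]
Let $I$ shrink to a Lebesgue point of $\rho(x,\cdot)$. By lower semi-continuity, $\Psi^*(x,\rho)+\Psi(x,z)\le\rho\cdot z$ there, which means $\rho\in\partial\Psi(x,z)$. We have shown that $z^i$ is the state of $\fm$ for the flux $j^i$; in particular $u^i=\lP j^i$.
\smallskip

\noindent\textbf{Step IV. The limit $\eps\to0$.} Fix $T$ and $h$, and let $z^h$ be the state of $\fm$ for the flux $h$. The functions $\eps BB^*u^i=h-j^i$ are bounded in $L^2(0,T;\lH)$ uniformly in $\eps$, and they tend to $0$ as distributions because $u^i$ is bounded. Thus $j^i\wto h$. By \eqref{eq:mono} and $BB^*\ge0$,
\[
\tfrac12\|z^i(t)-z^h(t)\|^2\le\int_0^t\scp{u^i-\lP h}{j^i-h}\le\int_0^t\scp{\lP h}{h-j^i}\longrightarrow0\,.
\]
Hence $z^i(t)\to z^h(t)$ for every $t$, and $u^i\to\lP h$ strongly in $L^2(0,T;\lH)$.
\smallskip

\noindent\textbf{Step V. Arbitrary admissible sequences.} Let $j_n\wto j$ be admissible on $\omega\times(0,T')$, and take an integer $T\ge T'$. Extend $j$ by zero. Let $z_n$ and $z$ be the states for $(\fm_n,j_n)$ and $(\fm,j)$. By Theorem \ref{thm:basic}(i) we may assume that $u_n:=\lP_nj_n\wto u_*$ in $H^1(0,T';L^2(\omega))$.

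Fix $t\le T'$ and $0\le\phi\in C_c(\omega)$. Inequality \eqref{eq:mono} for $\fm_n$ and Lemma \ref{lem:divcurl} yield
\begin{equation}\label{eq:compare}
\limsup_{n\to\infty}\tfrac12\int\phi\,|z_n(t)-z^i_n(t)|^2\,dx\le\delta_i:=\int\phi\int_0^t(u_*-u^i)\cdot(j-j^i)\,ds\,dx\,.
\end{equation}
By Step IV, $\delta_i\to\int\phi\int_0^t(u_*-\lP h)\cdot(j-h)$ as $\eps\to0$, and this tends to $0$ as $h\to j$. Consequently there is a sequence of indices $i$ along which
\begin{equation}\label{eq:indices}
\delta_i\to0\qquad\hbox{and}\qquad z^i(t)\to z(t)\ \hbox{ in }\lX\,.
\end{equation}
Since $|u_n-u^i_n|^2\le\beta|z_n-z^i_n|^2$, weak lower semi-continuity and \eqref{eq:compare} give $\int\phi\,|u_*(t)-u^i(t)|^2\,dx\le2\beta\delta_i$. By \eqref{eq:indices}, $u_*(t)=S_\circ z(t)$ where $\phi>0$. Thus $u_*=\lP j$, and $\fm_n$ H-converges to $\fm$.

To prove a), note that $\frac12|z^i_n(t)|^2\le\int_0^tu^i_n\cdot j^i_n$. By Lemma \ref{lem:divcurl} the right-hand side converges vaguely to an absolutely continuous measure. So the limit of $|z^i_n(t)|^2$ has no singular part, and $\int\phi|z^i_n(t)|^2\to\int\phi|z^i(t)|^2$. Now a) follows from \eqref{eq:compare}, \eqref{eq:indices} and the triangle inequality in $L^2(\phi\,dx)$.

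To prove uniqueness, let $\lP'$ be the response of any H-limit. The test solutions are admissible, so $u^i=\lP'j^i$ in $\Omega$. By \eqref{eq:mono} and Step IV,
\[
\tfrac1{2\beta}\int_\Omega|u^i-\lP'h|^2(t)\,dx\le\int_\Omega\int_0^t(u^i-\lP'h)\cdot(j^i-h)\,ds\,dx\longrightarrow0\qquad(\eps\to0)\,.
\]
Hence $\lP'h=\lP h$ for all $h\in\mathcal D_T$, and $\lP'=\lP$ by continuity.
\smallskip

\noindent\textbf{Step VI. The rank condition is necessary.} Suppose that it fails. The maximal rank of $B(\cdot)$ is attained on a dense set, so there are unit vectors $\eta_n$ of maximal rank converging to one of lower rank. The least non-zero singular value $\lambda_n$ of $B(\eta_n)$ then tends to $0$. Put $\xi_n:=\eta_n/\lambda_n$. Then $|\xi_n|\to\infty$, and there are unit vectors $e_n$, $g_n$ with
\[
B(\xi_n)g_n=e_n\,,\qquad B(\xi_n)^\top e_n=g_n\,.
\]
We may assume that $e_n\to e$. Write $\theta_n:=\xi_n\cdot x$ and $b_\pm:=\frac12(\alpha^{-1}\pm\beta^{-1})$. Let $\fm_n$ be the material of Example \ref{ex:laws}(a) with $\psi=0$ and $a=(b_++b_-\cos\theta_n)I$. On a ball $\omega\subseteq\Omega$, the field $u_n:=te_n\cos\theta_n$ is the response to
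\[
j_n=\partial_t(au_n)=\tfrac12b_-e_n+B\Bigl[g_n\bigl(b_+\sin\theta_n+\tfrac14b_-\sin2\theta_n\bigr)\Bigr]\,,
\]
and $B^*u_n=tg_n\sin\theta_n$. So $(j_n)_n$ is admissible, with $j_n\wto j:=\frac12b_-e$ and $u_n\wto0$.

An H-limit of any subsequence would satisfy $\lP j=0$. Its state would then vanish by \eqref{eq:mono}, so that $S^*j\in\partial\Psi(x,0)$. By \eqref{eq:growth} this forces $j=ES^*j=0$, a contradiction. The proof is complete. \qed

\medskip
We complement the theorem by showing that $\fM$ is not larger than it has to be.

\begin{proposition}\label{prop:dense}
Let $B$ have constant rank. Every $\fm\in\fM$ is the H-limit of a sequence of materials in $\fM$ with finitely many internal variables.
\end{proposition}

\begin{proof}
First observe that if $\lP_nh\to\lP h$ strongly in $L^2$ for every $h$, then $\fm_n$ H-converges to $\fm$. Indeed, for an admissible sequence $j_n\wto j$, apply \eqref{eq:mono} to the fluxes $j_n$ and $j$. By Lemma \ref{lem:divcurl} the right-hand side tends to $0$ as a distribution on $\omega$, so $\lP_nj_n-\lP_nj\to0$ locally in $L^2$.

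In particular, the constant sequence $\fm$ H-converges to $\fm$. By Theorem \ref{thm:main} we may therefore assume that $\fm=(S_\circ,E_\circ,\Psi)$. For $n\ge2r$ and $\zeta\in\R^n\subseteq\ell^2$ define
\[
\Psi_n(x,\zeta):=\min\bigl\{\Psi(x,\zeta+w)+|w|^2:w\perp\R^n\bigr\}\,,
\]
and let $\Psi_n:=+\infty$ outside $\R^n$. Then $(S_\circ,E_\circ,\Psi_n)\in\fM$, and its states lie in $\R^n$.

The functions $\Psi_n(x,\cdot)$ converge to $\Psi(x,\cdot)$ in the sense of Mosco. The lower bound holds because bounded minimisers $w_n\perp\R^n$ tend weakly to $0$, and the projections of $\zeta$ onto $\R^n$ form a recovery sequence. Hence the resolvents of the subdifferentials converge for a.e.\ $x$ \cite[Theorem 3.66]{At}, and in $\lX$ by dominated convergence. Convergence of resolvents implies uniform convergence of the solutions of \eqref{eq:law} \cite[Th\'eor\`eme 3.16]{Br}, so $\lP_nh\to\lP h$ strongly.
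\end{proof}

\section{G-convergence without the rank condition}\label{sec:nonlocal}

If the rank is not constant, Lemma \ref{lem:divcurl} is unavailable, but the inequality of \cite{BEW} still yields an effective equation with internal variables. Its law acts on functions of $x$ rather than pointwise, and it may depend on the boundary conditions. We regard $S_\circ$ as the map $z\mapsto\sqrt\beta z_0$ from $\lY:=\lH\times\lH\times\ell^2$ to $\lH$.

\begin{theorem}
Let $M$ be any $m$-accretive linear operator in $\lH$, let $T>0$, and let $(\fm_n)_n$ be a sequence in $\fM$. There are a subsequence and a maximal monotone operator $G$ in $\lY$ with the following property. For every $f\in W^{1,1}(0,T;\lH)$, the solutions of $u_n=\lP_n(f-Mu_n)$ converge weakly in $L^2(0,T;\dom M)$ to $u=S_\circ z$, where $z$ is the unique Lipschitz solution of
\begin{equation}\label{eq:nonlocal}
\dot z+G(z)\ni S_\circ^*(f-MS_\circ z)\,,\qquad z(0)=0\,.
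\end{equation}
\end{theorem}

\begin{proof}
Let $\{f^i\}$ be a countable dense subset of $W^{1,1}(0,T;\lH)$, and let $z^i_n$ be the corresponding states. Repeat the proof of Theorem \ref{thm:defect} with the scalar product of $\lX$ in place of the pointwise one. Along a subsequence we obtain Lipschitz curves $z^i$ in $\lY$ such that
\[
u^i_n\wto u^i:=S_\circ z^i\quad\hbox{in }L^2(0,T;\dom M)\,,\qquad\scp{z^i_n(t)}{z^k_n(s)}\to\scp{z^i(t)}{z^k(s)}\,.
\]

Fix $i$, $k$ and a shift $\tau$, and write $\delta g:=g^i-g^k(\cdot+\tau)$. On any interval $I=(s,t)$ where this is defined, monotonicity of $\partial\Psi_n$ gives
\[
\tfrac12\|\delta z_n(t)\|^2-\tfrac12\|\delta z_n(s)\|^2+\int_I\scp{M\delta u_n}{\delta u_n}\le\int_I\scp{\delta f}{\delta u_n}\,.
\]
The third term is a non-negative continuous quadratic form on $L^2(I;\dom M)$, so it is weakly lower semi-continuous. For Friedrichs operators this is the inequality of \cite[Theorem 3.1]{BEW}. With $\rho^i:=S_\circ^*(f^i-Mu^i)-\dot z^i$, the limit reads $\int_I\scp{\delta\rho}{\delta z}\ge0$.

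Since $\tau$ and $I$ are arbitrary, the pairs $(z^i(t),\rho^i(t))$, with $t$ a Lebesgue point of $\rho^i$, form a monotone set. Let $G$ be a maximal monotone extension of it. Then $z^i$ solves \eqref{eq:nonlocal} for the load $f^i$.

For general $f$, let $f^i\to f$ in $W^{1,1}$ along a sequence of indices. By Theorem \ref{thm:basic}(iii), the curves $z^i$ converge uniformly to some $z$, while $\dot z^i$ and $Mu^i$ stay bounded. The operator induced by $G$ in $L^2(0,T;\lY)$ is maximal monotone, so its graph is closed under strong--weak convergence. Hence $z$ solves \eqref{eq:nonlocal}. The stability estimate in Theorem \ref{thm:basic}(iii) is uniform in $n$, which gives $u_n\wto S_\circ z$. Uniqueness follows from monotonicity.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Tartar's equation]
Consider \eqref{eq:tartar} with $u_n(0)=0$, $0\le a_n(x)\le a_+$, and $f\in L^2$ with $0\le f\le f_+$. Then $0\le u_n\le R:=f_+T$. So $u_n$ is the response to $f$ of the material in Example \ref{ex:laws}(a) with $a=1$ and $\partial_u\psi=a_n(x)\,u\min\{|u|,R\}$, for which $\gamma=a_+R$. The operator $B=0$ has constant rank. Along a subsequence independent of $f$, we thus have $u_n\wto S_\circ z$, where
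\[
\dot z+\partial\Psi(x,z)\ni S_\circ^*f\,,\qquad z(0)=0\,.
\]
Like \eqref{eq:tartar}, the effective equation is a gradient flow, only in a larger state space. By Theorem \ref{thm:main}, further homogenisation produces nothing new.
\end{example}

\begin{example}[Maxwell's equations and dynamic plasticity]
The Maxwell operator $L(\mathsf E,\mathsf H)=(-\operatorname{curl}\mathsf H,\operatorname{curl}\mathsf E)$ has constant rank $4$. The operator of elastodynamics $L(v,\sigma)=-(\operatorname{div}\sigma,\nabla^sv)$, where $\nabla^s$ is the symmetric gradient, has constant rank $2d$. So Corollary \ref{cor:friedrichs} applies to Maxwell's equations with the nonlinear Ohm law of Example \ref{ex:laws}(a). It also applies to dynamic plasticity, with law (a) for the momentum and law (b) for the stress. The coefficients, the density and the yield sets may oscillate arbitrarily, and $\Omega$ may be any open set.
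\end{example}

\begin{example}[Quasi-static plasticity]
Let $\Omega$ be bounded, let $\R^r$ be the space of symmetric $d\times d$ matrices, and let $B=\nabla^s$, whose symbol is injective. Take rate-independent materials as in Example \ref{ex:laws}(b), and a load $f\in H^1(0,T;L^2(\Omega;\R^d))$ with $f(0)=0$. The problem
\[
-\operatorname{div}\sigma_n=f\,,\qquad\sigma_n=\lP_n(\nabla^s\dot U_n)\,,\qquad U_n(0)=0\,,
\]
has a solution $U_n\in H^1(0,T;H^1_0(\Omega;\R^d))$; see \cite{HR}. Multiplying \eqref{eq:law} by $\dot z_n$ gives
\[
\|\dot z_n\|_{L^2}^2\le\int_0^T\!\!\int_\Omega\dot f\cdot\dot U_n\,dx\,dt\,,
\]
and \eqref{eq:growth} with $\gamma=0$ gives $\nabla^s\dot U_n=E_n\dot z_n$. By Korn's inequality $(U_n)_n$ is bounded, so $j_n=\nabla^s\dot U_n$ is admissible.

Along the subsequence of Theorem \ref{thm:main}, every weak cluster point $(U,\sigma)$ therefore solves the same problem for the limit material. That problem has at most one solution, by \eqref{eq:mono} and $\nabla^s\dot U=E_\circ\dot z$. So $(U_n,\sigma_n)\wto(U,\sigma)$.

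To see the form of the limit law, write $z=(\sigma/\sqrt\beta,p,p')$. The closed convex set $\{\Psi(x,\cdot)=0\}$ contains the range of $E_\circ^*$, hence it is invariant under translations by that range. It can thus be written as $\{(\kappa\sigma-p,-p')\in K(x)\}$ with a closed convex set $K(x)\subseteq\R^r\times\ell^2$. The limit problem becomes
\[
-\operatorname{div}\sigma=f\,,\qquad\sigma=\beta(\nabla^sU-\kappa p)\,,\qquad(\dot p,\dot p')\in N_{K(x)}(\kappa\sigma-p,-p')\,,
\]
where $N_{K(x)}$ is the normal cone. Whatever the microstructure, the effective material is again elastoplastic with linear kinematic hardening, and its yield set lies in a Hilbert space.
\end{example}

\end{document}
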